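# Intertwining operators and the volume conjecture for closed surfaces

Claude

*Autonomous unpublished manuscript*

## Abstract

In [BWY21] Bonahon, Wong and Yang associated an intertwining operator with a pseudo-Anosov diffeomorphism, and conjectured that its trace grows at a rate given by the hyperbolic volume of the mapping torus. On a punctured surface the operator can be computed in the quantum Teichmüller space. We show that this is also possible on a closed surface: up to an explicit geometric factor, the trace is the difference of two traces associated with the once-punctured surface. We then use this *filling formula* to prove the conjecture for infinitely many pseudo-Anosov diffeomorphisms of every closed surface of sufficiently large genus. To our knowledge, these are the first hyperbolic cases of the conjecture on closed surfaces.

# Introduction

At a root of unity, the representations of the quantum Teichmüller space of a punctured surface are classified, up to finitely many choices, by hyperbolic data. A pseudo-Anosov diffeomorphism $\varphi$ fixes the data coming from its mapping torus $M_\varphi$, and so it produces intertwining operators. These were introduced in [BL07] for irreducible representations and in [BBL07] for local ones. Mazzoli [Maz16] corrected the local construction, and its relation with the quantum hyperbolic invariants was established in [BB18] (see also [GY26]). The main question about these operators is whether they recover the geometry of $M_\varphi$.

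Bonahon, Wong and Yang made this question precise using the Kauffman bracket skein algebra, which is defined for closed surfaces too. In the closed case, a hyperbolic character $r$ of $\varphi$ and a root of unity $q$ of odd order $N$ determine an operator $\overline L{}^{\,q}_{\varphi,r}$ whose determinant has modulus one (Subsection 1.3).

**Conjecture** ([BWY21]). *For $q=e^{2\pi i/N}$ and $N$ odd,*
$$\lim_{N\to\infty}\frac1N\log\bigl|\operatorname{Tr}\overline L{}^{\,q}_{\varphi,r}\bigr|=\frac{\operatorname{vol}(M_\varphi)}{4\pi}.$$

The hyperbolic cases treated so far concern punctured surfaces, for instance the once-punctured torus [BWY22] and the four-punctured sphere [Pan23]. The closed torus, where the volume vanishes, is studied in [Wan22]. A closed surface of higher genus has no ideal triangulation, and the operator is defined only through an abstract uniqueness theorem.

Our first result computes it. Let $\overline S$ be a closed surface of genus $g\ge2$, and let $S$ be obtained from it by removing one point. Bonahon and Wong [BW19] realized the representations of the skein algebra of $\overline S$ on a subspace $K$, the *off-diagonal kernel*, of a representation $V$ of the quantum Teichmüller space of $S$.

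**Theorem A** (Filling formula). *Let $\varphi$ be a pseudo-Anosov mapping class of $\overline S$, represented by a diffeomorphism fixing the puncture, and let $r$ be a hyperbolic character of $\varphi$. There are two operators $L,L'$ on $V$, given by explicit products along a sequence of diagonal exchanges, such that $L|_K$ is a scalar multiple of $\overline L{}^{\,q}_{\varphi,r}$ and*
$$(1-u^k)\operatorname{Tr}(L^k|_K)=\operatorname{Tr}L^k-\operatorname{Tr}L'^k\qquad\text{for every }k\ge1.$$
*Here $u=e^{\pm\ell}$, where $\ell$ is the complex length of the loop traced in $M_\varphi$ by the puncture. If $|\det L|=1$, the scalar has modulus $e^{o(N)}$.*

Our second result proves the conjecture for a family of diffeomorphisms of square-tiled surfaces.

**Theorem B.** *There exists $g_0$ with the following property. Let $\overline S$ have genus $g\ge g_0$, and let $\overline S\to\mathbb R^2/\mathbb Z^2$ be any covering that is branched only over $0$ and in which $0$ has a single preimage. Let $\varphi$ be a lift of a positive power of $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. Then there is $k_0\ge1$ such that the Conjecture holds for $\varphi^k$, at every hyperbolic character, whenever $k$ is a positive multiple of $k_0$.*

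Such coverings and lifts exist in every genus. The general conjecture is not settled here: our estimates need a triangulation by nearly regular tetrahedra, we pass to a power to exclude a cancellation, and we do not compute $g_0$.

We prove Theorem A in Section 2. In Section 3 we establish a volume inequality for angle structures that is uniform in the length of the mapping torus. In Section 4 we use it to reduce the trace to two terms, corresponding to the two orientations of the core geodesic. We show that they do not cancel by computing the same invariant from the two endpoints of its axis. Two analytic statements are proved in the Appendices.

The closest earlier results concern other invariants. Dehn filling formulas appear in [BB07] for quantum hyperbolic invariants and in [GRY18] for state integrals. The Chen–Yang conjecture is proved for families of closed Dehn fillings in [Oht18], [She26] and [MWYY26], among others. We use the concavity of volume as in the work of Casson and Rivin [Riv94]. The expression of a squared modulus as an integral over angles is in the spirit of [KLV16], and the passage between cyclic and non-compact dilogarithms is in the spirit of [GK15].

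# 1 Preliminaries

Throughout, $\overline S$ is a closed connected oriented surface of genus $g\ge2$, and $S=\overline S\setminus\{*\}$. The number $N\ge3$ is odd and $q$ is a primitive $N$-th root of unity. We set
$$n=6g-3,\qquad d=N^{3g-3}.$$

## 1.1 The Chekhov–Fock algebra

An ideal triangulation $\lambda$ of $S$ has $n$ edges and no self-folded triangle. Its Chekhov–Fock algebra $\mathcal T^q_\lambda$ is generated by $X_1^{\pm1},\dots,X_n^{\pm1}$, with $X_iX_j=q^{2\sigma_{ij}}X_jX_i$. Each time an end of $j$ immediately follows an end of $i$ counterclockwise around $*$, it contributes $1$ to $\sigma_{ij}=-\sigma_{ji}$.

The coordinate change $\Phi$ of the diagonal exchange at $e$ is as follows [Liu09]. We have $\Phi(X'_e)=X_e^{-1}$, and for $i\neq e$ and $a=\sigma_{ie}$,
$$\Phi(X_i')=\begin{cases}\prod_{j=1}^{a}(1+q^{2j-1}X_e)\,X_i& a\ge0,\\[2pt] \prod_{j=1}^{-a}(1+q^{2j-1}X_e^{-1})^{-1}X_i& a<0.\end{cases}\tag{1}$$

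We recall some facts from [BL07]. The kernel of $\sigma$ is spanned by $\mathbf 1=(1,\dots,1)$. The Weyl-ordered product $H$ of the generators is central and is preserved by coordinate changes. For $x$ in
$$\mathbb T=\{x\in(\mathbb C^*)^n:\ x_1\cdots x_n=-1\}$$
there is a unique irreducible representation $\rho_x$ with $\rho_x(X_i^N)=x_i$ and $\rho_x(H)=-q$. Its space $V$ has dimension $Nd$. One can take $\rho_x(X_i)$ to be an $N$-th root of $x_i$ times a fixed unitary operator. Thus $\rho_x$ is locally holomorphic in $x$, and $V$ has a Hermitian metric, canonical up to scale. If $x_e\ne-1$, then $\rho_x\circ\Phi\cong\rho_{x'}$, where $x'$ is given by (1) with $q=1$.

The isomorphism is explicit. Choose $\nu$ with $e^{2\nu}=1+x_e$ and put $\eta=e^{2\nu/N}$. There is a nowhere vanishing function $\Psi$ on the $N$-th roots of $x_e$, unique up to scale, such that
$$(1+qy)\,\Psi(q^2y)=\eta\,\Psi(y).\tag{2}$$
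Since $X_i\Psi(X_e)=\Psi(q^{2a}X_e)X_i$, an operator conjugating $\rho_{x'}$ to $\rho_x\circ\Phi$ has the form
$$\Psi(\rho_x(X_e))\,J,\tag{3}$$
where $J$ conjugates $\rho_{x'}(X'_e)$ and $\rho_{x'}(X'_i)$ to the images under $\rho_x$ of
$$X_e^{-1},\qquad \eta^aX_i\ \ (a\ge0),\qquad \eta^aq^{-a^2}X_e^{-a}X_i\ \ (a<0).\tag{4}$$
By Schur's lemma we may take $J$ unitary.

## 1.2 The off-diagonal kernel

The $2n$ ends of edges cut a neighbourhood of $*$ into $2n$ corners. Put $Y_i=q^{-1}X_i$. For corners $\kappa,\kappa'$, let $W_{\kappa\kappa'}$ be the ordered product of the $Y_i$ crossed when going counterclockwise from $\kappa$ to $\kappa'$, with $W_{\kappa\kappa}=1$. The *off-diagonal term* is
$$Q_\kappa=\sum_{\kappa'}W_{\kappa\kappa'}.$$
The product of the $Y_i$ over a full turn is $q^{-2}H^2$ [BW19, Section 4], which $\rho_x$ sends to $1$. Hence
$$\rho_x(Q_\kappa)=\rho_x(W_{\kappa\kappa'})\,\rho_x(Q_{\kappa'}),\tag{5}$$
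and $K_x=\ker\rho_x(Q_\kappa)$ does not depend on $\kappa$.

Write $W^1,Q^1$ for the same expressions with $q=1$. A point $x\in(\mathbb C^*)^n$ is the system of shear-bend coordinates of a pleated surface. If a lift of $*$ is placed at $\infty$, each corner projects to a vector in $\mathbb C$, and $W^1_{\kappa\kappa'}(x)$ is the ratio of the vectors of $\kappa'$ and $\kappa$. The holonomy around $*$ is conjugate to $\zeta\mapsto(x_1\cdots x_n)^2\zeta+Q^1_\kappa(x)$.

We consider skein algebras at the parameter $A$ with $A^{-2}=q$ and $A^N=-1$.

**Theorem 1.1** ([BW19, Section 3 and Theorems 3, 5]). *Let $r\colon\pi_1(\overline S)\to\mathrm{SL}_2(\mathbb C)$, and let $\xi\in\mathbb P^1$ be a point fixed by no edge of $\lambda$, seen as a loop in $\overline S$. Then the shear-bend coordinates $x$ of $(r,\xi)$ lie in $\mathbb T$. The representation $\rho_x$ extends to the balanced square-root Chekhov–Fock algebra. Through the quantum trace, this extension gives a representation of the skein algebra of $S$ with classical shadow $r$. The subspace $K_x$ is invariant, the action on it factors through the skein algebra of $\overline S$, and $\dim K_x\ge d$.*

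## 1.3 Invariants of pseudo-Anosov diffeomorphisms

By [FKL19] and [GJS19], the quotient of the skein algebra of $\overline S$ by the central character of an irreducible $r$ is a $d\times d$ matrix algebra. Let $\overline\rho_r$ be its irreducible representation.

A *hyperbolic character* of $\varphi$ is the restriction to $\pi_1(\overline S)$ of a lift to $\mathrm{SL}_2(\mathbb C)$ of a discrete faithful representation of $\pi_1(M_\varphi)$. We allow both orientations. Such a character $r$ is $\varphi$-invariant, so some operator $\overline L{}^{\,q}_{\varphi,r}$ conjugates $\overline\rho_r$ to $\overline\rho_r\circ\varphi_*$. It is normalized so that its determinant has modulus one.

# 2 The filling formula

## 2.1 Diagonal exchange

**Lemma 2.1.** *If the corner $\kappa$ lies outside the square of a diagonal exchange, then $\Phi(Q'_\kappa)=Q_\kappa$.*

*Proof.* Put $Z=\Phi(Y_e')=q^{-1}X_e^{-1}$. For an end of an edge $i\ne e$, formula (1) can be written as $\Phi(Y_i')=l\,Y_i\,r$. Here $l=1$ unless the preceding corner lies in the square, and $r=1$ unless the following corner does. The nontrivial values are
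$$\begin{aligned}l&=1+Z^{-1},& r&=1+Y_e&&\text{if }\sigma_{ie}>0,\\ l&=(1+Y_e^{-1})^{-1},& r&=(1+Z)^{-1}&&\text{if }\sigma_{ie}<0.\end{aligned}$$
This description includes the case in which $i$ forms two opposite sides of the square.

We compare the two sums while turning around $*$. At an end of the old diagonal, a sequence of ends $a,e,b$ becomes $a,b$, with $\sigma_{ae}>0>\sigma_{be}$. The term of the new corner ends with $1+Y_e$, so it is the sum of the two old terms. In all later terms the factor between $Y_a$ and $Y_b$ is $(1+Y_e)(1+Y_e^{-1})^{-1}=Y_e$, as before.

At an end of the new diagonal, a sequence $a,b$ becomes $a,e,b$, with $\sigma_{ae}<0<\sigma_{be}$. The two new terms end with $(1+Z)^{-1}$ and $(1+Z)^{-1}Z$, so they add up to the old term. In all later terms the inserted factor is $(1+Z)^{-1}Z(1+Z^{-1})=1$. □

## 2.2 The determinant of the off-diagonal term

Fix a corner and omit it from the notation. Let $\mathcal Y=\{x\in\mathbb T: Q^1(x)=0\}$, and let $\mathcal Y^\circ$ be the set of its points with irreducible holonomy.

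**Lemma 2.2.** *Every point of $\mathcal Y$ arises as in Theorem 1.1. The variety $\mathcal Y$ is irreducible, $\mathcal Y^\circ$ is dense in it, and the differential of $Q^1|_{\mathbb T}$ does not vanish on $\mathcal Y^\circ$.*

*Proof.* For $x\in(\mathbb C^*)^n$ the holonomy around $*$ is a product of commutators, so it has a canonical lift to $\mathrm{SL}_2(\mathbb C)$. This lift has trace $\pm(h+h^{-1})$, where $h=x_1\cdots x_n$. The sign is constant by connectedness, and Theorem 1.1 shows that it is negative. On $\mathcal Y$ the lift is therefore the identity. This proves the first assertion.

Every component of $\mathcal Y$ has dimension at least $6g-5$. The pairs $(r,\xi)$ with $r$ reducible form a subset of dimension at most $4g-2<6g-5$, so $\mathcal Y^\circ$ is dense. It is irreducible because $\operatorname{Hom}(\pi_1\overline S,\mathrm{SL}_2(\mathbb C))$ is [RBC96]. Finally, the product of commutators is a submersion at irreducible representations [Gol84]. Hence $(h,Q^1)$ is a submersion at the points of $\mathcal Y^\circ$. □

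**Proposition 2.3.** *On $\mathbb T$ we have $\det\rho_x(Q)=c\,Q^1(x)^d$ for a constant $c\ne0$. For $x\in\mathcal Y^\circ$ we have $\dim K_x=d$. The operator*
$$R(x)=Q^1(x)\,\rho_x(Q)^{-1}$$
*extends holomorphically to these points, and there it induces an isomorphism $\operatorname{coker}\rho_x(Q)\to K_x$.*

*Proof.* The exponents of the $2n$ terms of $Q$ are distinct modulo $\mathbb Z\mathbf 1$. Otherwise two corners would cut the ends into two groups, with every edge having one end in each. Every triangle would then contain one of these two corners, whereas there are at least six triangles. Let $P\subset\mathbb R^n/\mathbb R\mathbf 1$ be the convex hull of the exponents. It is the Newton polytope of $Q^1|_{\mathbb T}$.

The determinant is a Laurent polynomial in the $N$-th roots of the $x_i$, and it depends only on $x$. Since $\dim V=Nd$, its Newton polytope in $x$ is contained in $dP$. It is nonzero, because a vertex of $P$ contributes the determinant of an invertible monomial.

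By Theorem 1.1 the determinant vanishes to order at least $d$ along $\mathcal Y$. By Lemma 2.2 it is divisible by $(Q^1)^d$. The Newton polytope $P'$ of the quotient satisfies $P'+dP\subset dP$, so the quotient is constant.

Along a curve transverse to $\mathcal Y^\circ$ the determinant thus vanishes to order exactly $d$, and the corank is at least $d$. The Smith normal form of $\rho_x(Q)$ along this curve therefore has exactly $d$ non-invertible entries, each with a simple zero. Also, the adjugate matrix vanishes to order at least $d-1$ along $\mathcal Y$, so $R$ is holomorphic. The remaining assertions can be read from the normal form. □

## 2.3 The formula

Let $\varphi$ and $r$ be as in Theorem A. Let $\gamma_*\in\pi_1(M_\varphi)$ be the loop traced by $*$, and let $\xi$ be either endpoint of its axis. The stabilizer of $\xi$ in $\pi_1(M_\varphi)$ is $\langle\gamma_*\rangle$, which meets $\pi_1(\overline S)$ trivially. So $(r,\xi)$ has shear-bend coordinates in every ideal triangulation of $S$, and they are $\varphi$-invariant.

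Choose triangulations $\lambda=\lambda^{(0)},\dots,\lambda^{(T)}=\varphi(\lambda)$ related by diagonal exchanges. Let $x^{(t)}$ be the coordinates and $\rho_t$ the representations, where $\rho_T$ is identified with $\rho_0$ through $\varphi$. Let $L_t$ be the operator (3) of the $t$-th exchange. Choose a corner $\kappa_t$ outside its square, and set $\kappa_{T+1}=\varphi(\kappa_1)$. With $W_t=W_{\kappa_t\kappa_{t+1}}\in\mathcal T^q_{\lambda^{(t)}}$, define
$$L=L_1\cdots L_T,\qquad L'=L_1\rho_1(W_1)\cdots L_T\rho_T(W_T),\qquad u=\prod_{t=1}^TW_t^1(x^{(t)}).$$
The number $u$ is the ratio of the vectors of $\varphi(\kappa_1)$ and $\kappa_1$. It is thus the multiplier of $\gamma_*^{\pm1}$, that is, $u=e^{\pm\ell}$. In particular $|u|\neq1$.

**Theorem 2.4.** *The operator $L$ preserves $K=K_{x^{(0)}}$. Its restriction is a scalar multiple of $\overline L{}^{\,q}_{\varphi,r}$, and*
$$(1-u^k)\operatorname{Tr}(L^k|_K)=\operatorname{Tr}L^k-\operatorname{Tr}L'^k\qquad(k\ge1).$$

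*Proof.* Let $x$ vary in $\mathbb T$ near $x^{(0)}$, and let $\varphi^*x$ be the point reached after the $T$ exchanges. We can extend $L,L',u$ holomorphically in $x$. With $Q=Q_{\kappa_1}$, Lemma 2.1 and (5) give
$$\rho_x(Q)\,L=L'\rho_{\varphi^*x}(Q),\qquad Q^1(x)=u\,Q^1(\varphi^*x).$$
Consequently
$$u\,L\,R(\varphi^*x)=R(x)\,L'.$$
Now set $x=x^{(0)}$. The first identity shows that $L$ preserves $K$, and that its action on $V/K$ is conjugate to the action of $L'$ on the image of $\rho_0(Q)$. The last identity and Proposition 2.3 show that the action of $L'$ on the cokernel is conjugate to $uL|_K$. Taking traces gives the formula.

Since $\dim K=d$, the skein algebra of $\overline S$ acts on $K$ by $\overline\rho_r$. Let $\mu$ be the extension of $\rho_0$ in Theorem 1.1. Coordinate changes extend to the balanced algebras and commute with the quantum trace [BW11]. So $\mu\circ\varphi_*$ induces the pull-back by $\varphi_*$ of the skein representation.

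The representations $\mu\circ\varphi_*$ and $L\mu L^{-1}$ agree on $\mathcal T^q_\lambda$, which acts irreducibly and contains the square of every balanced monomial. They therefore differ by a sign character on balanced monomials, that is, by a class in $H^1(\overline S;\mathbb Z_2)$. Both have shadow $r$, and no trace of $r$ vanishes, so this class is trivial. Hence $L|_K$ conjugates $\overline\rho_r$ to $\overline\rho_r\circ\varphi_*$. □

## 2.4 The normalization

The subspace $K$ has relative dimension $1/N$ in $V$, so the two determinant normalizations could a priori differ by an exponential factor. The next statement excludes this and completes the proof of Theorem A.

**Proposition 2.5.** *If $|\det L|=1$, then $|\det(L|_K)|^{1/d}=e^{o(N)}$.*

*Proof.* Let $f$ be a mapping class of $S$. For $x$ in a Zariski open subset of $\mathcal Y^\circ$, its intertwining operator maps $K_{f^*x}$ to $K_x$. Normalize the operator to have determinant of modulus one. Let $\delta_f(x)$ be $1/(Nd)$ times the logarithm of the modulus of the determinant of its restriction, computed with the Hermitian metrics. The functions $\delta_f$ form an additive cocycle. We must show that $\delta_\varphi(x^{(0)})\to0$.

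*Step 1: $\delta_f$ is asymptotically constant.* It suffices to treat the analogous function $\delta$ of one diagonal exchange. Let $\Omega(x)\in\operatorname{End}(\bigwedge^dV)$ be the $d$-th adjugate of $\rho_x(Q)$, formed by its minors of order $Nd-d$. On $\mathcal Y^\circ$ it has rank one and image $\bigwedge^dK_x$. Normalizing $\Psi=\Psi(\rho_x(X_e))$ by $\det\Psi=1$, we have $\delta=p-p'$, where
$$p=\frac1{Nd}\log\|\Omega\|,\qquad p'=\frac1{Nd}\log\bigl\|\textstyle\bigwedge^d\Psi^{-1}\circ\Omega\bigr\|.$$
These functions are plurisubharmonic on any affine open subset of $\mathcal Y^\circ$ on which $x_e\ne-1$. By (2),
$$\|\Psi^{\pm1}\|\le2^N\max(1,|x_e|)\max(1,|1+x_e|^{-1}).$$
So $\delta$ is locally bounded, uniformly in $N$. Moreover, in an affine embedding, $p,p'\le C+\frac CN\log(1+\|x\|)$.

On a smooth irreducible affine variety, the plurisubharmonic functions with a given logarithmic growth form a compact family in $L^1_{\rm loc}$ modulo constants. This is the compactness of quasi-plurisubharmonic functions on a smooth compactification [GZ05]. Applied to $Np$ and $Np'$, it shows that $p$ and $p'$ tend to $0$ in $L^1_{\rm loc}$ modulo constants. Hence $\delta_f-c_f\to0$ in $L^1_{\rm loc}$ for a bounded sequence of constants $c_f$.

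*Step 2: the constant is zero.* By the cocycle relation, every subsequential limit of $f\mapsto c_f$ is a homomorphism from the mapping class group of $S$ to $\mathbb R$. This group has finite abelianization. Thus $\delta_\varphi\to0$ in $L^1_{\rm loc}$.

*Step 3: the value at the fixed point.* On a small ball in $\mathcal Y^\circ$ around $x^{(0)}$, write $\Omega=\omega\otimes\omega'$, with $\omega$ a holomorphic frame of $\bigwedge^dK_x$. The function $h=\frac1{Nd}\log\|\omega\|$ satisfies $0\le dd^ch\le dd^cp$, so $dd^ch\to0$. We can therefore multiply $\omega$ by a nowhere vanishing holomorphic function so that $h\to0$ in $L^1$ on a smaller ball.

The function $\delta_\varphi-h+h\circ\varphi^*$ is pluriharmonic near $x^{(0)}$ and tends to $0$ in $L^1$. So it tends to $0$ at $x^{(0)}$, where it equals $\delta_\varphi(x^{(0)})$. □

# 3 A family of pseudo-Anosov diffeomorphisms

Consider a covering as in Theorem B, with $*$ the preimage of $0$. Its degree is $m=2g-1$. For an example, send the generators of the fundamental group of the punctured torus to two reflections generating the symmetry group of an $m$-gon. Their commutator is an $m$-cycle.

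There are finitely many coverings of each degree, so some power $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)^l$ lifts, and every lift $\varphi$ is pseudo-Anosov on $\overline S$. After replacing $\varphi$ by its square, we assume $l\ge2$. We study $\varphi^k$.

## 3.1 The layered triangulation

Put $a_j=\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)^j\left(\begin{smallmatrix}1\\0\end{smallmatrix}\right)$. The arcs $a_{j-3},a_{j-2},a_{j-1}$ triangulate the punctured torus, and a diagonal exchange replaces $a_{j-3}$ with $a_j$. This exchange lifts to $m$ exchanges on $S$, which we call the *$j$-th layer*. We obtain an ideal triangulation of the punctured mapping torus of $\varphi^k$, with $T=2lkm$ tetrahedra and layers indexed by $j\in\mathbb Z/2lk$.

Give each tetrahedron $t$ of layer $j$ three real angles with sum $\pi$: the angle $\alpha_t$ at its diagonals, $\beta_t$ at its sides over $a_{j-1}$, and $\gamma_t$ at its sides over $a_{j-2}$. No positivity is required. Let $\alpha_t'$ be the angle at the sides with $\sigma_{ie}>0$. Since the matrix above reverses orientation, $\alpha'_t$ is $\beta_t$ or $\gamma_t$ according to the parity of $j$. We record the angles as
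$$w_t=\Bigl(\frac{\alpha_t-\pi}{2\pi},\frac{\alpha'_t}{2\pi}\Bigr)\in\mathbb R^2,\qquad w=(w_t)\in\mathbb R^{2T}.$$
On $\mathbb R^2$ we use the symplectic form $[w,w']=w_2w_1'-w_1w_2'$, and on $\mathbb R^{2T}$ its direct sum.

Write $\alpha^{(j)},\beta^{(j)},\gamma^{(j)}$ for the sums over layer $j$. Every edge has valence six. The angles around the edges created in layer $j$ add up to
$$\Theta_j=\alpha^{(j)}+2\beta^{(j+1)}+2\gamma^{(j+2)}+\alpha^{(j+3)}.$$
Set
$$b_j=\gamma^{(j)}-\beta^{(j)}+\alpha^{(j+1)}-\alpha^{(j-1)},\qquad\text{so that}\qquad b_{j+1}-b_j=\Theta_{j-1}-2\pi m.\tag{6}$$
The *bending* $\theta_i$ of an edge of $\lambda^{(t)}$ is $-\pi$ plus the sum of its angles in the later tetrahedra. Just after layer $j$ we have
$$\sum_i\theta_i=b_j+\Theta_{j-1}+\Theta_j-4\pi m.$$

**Definition 3.1.** The point $w$ is *admissible* if the angle sum around every edge lies in $2\pi\mathbb Z$ and $b_0\in\pi+2\pi\mathbb Z$. By (6), every $b_j$ is then an odd multiple of $\pi$.

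The quantity $2\sum_i\theta_i$ is the angular holonomy of the boundary of the fibre. By [NZ85], the admissible set is therefore a discrete union of translates of a Lagrangian subspace $\mathcal L\subset\mathbb R^{2T}$.

## 3.2 The hyperbolic structure

If $v\in\mathbb R^2$ has positive angles, let $z$ be the shape of the corresponding ideal tetrahedron at its diagonals, and let $D(v)$ be its volume. Put
$$s(v)=\frac1{2\pi}\bigl(-\log|z|,\ \log|1-z|\bigr).$$
Then
$$v+is(v)=\frac1{2\pi i}\bigl(\log(-z),-\log(1-z)\bigr),\qquad dD_v=-4\pi^2[s(v),\cdot\,].\tag{7}$$
The function $D$ has negative definite Hessian. It attains its maximum $D_\infty$ at the regular point $(-\frac13,\frac16)$.

For large $m$, the implicit function theorem gives angles within $O(1/m)$ of $\pi/3$ such that
$$\gamma-\beta=\pm\pi/m,\qquad\sin^2\alpha=\sin\beta\sin\gamma.$$
Assign them to every tetrahedron, call the resulting points $v^\pm$, and put $s^\pm=(s(v^\pm_t))_t$. All edge sums are $2\pi$, and $b_j=\pm\pi$. All the tetrahedra have the same volume $D_m=D_\infty-O(m^{-2})$.

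By the law of sines, the logarithms of the moduli of the three shapes in layer $j$ are a fixed multiple of $(-1)^j(-2,1,1)$. Substituted for the angles, they annihilate every edge sum and every $b_j$. Thus $s^\pm\in\mathcal L$.

So the shapes solve the gluing equations, and the boundary of the fibre has logarithmic holonomy $\pm2\pi i$. By [Thu80, Chapter 4], the completion is the closed hyperbolic manifold $M_{\varphi^k}$, and
$$\operatorname{vol}(M_{\varphi^k})=TD_m.$$
Let $x^\pm\in\mathcal Y^\circ$ be the two $\varphi$-invariant systems of shear-bend coordinates so obtained. By Mostow rigidity they have the same holonomy, so both are of the kind used in Subsection 2.3. For the opposite orientation we use their complex conjugates.

## 3.3 A volume inequality

Fix a small closed disc $\mathbb D$ centred at the regular point. For $w\in\mathbb R^2$ define
$$\overline D(w)=\min_{v\in\mathbb D}\bigl(D(v)+dD_v(w-v)\bigr).$$
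This function is concave and equals $D$ on $\mathbb D$. Put $\psi(y)=\min(y,y^2)$. For $v$ in the disc of half the radius,
$$\overline D(w)\le D(v)+dD_v(w-v)-c\,\psi(|w-v|).\tag{8}$$
In this subsection, the constants $c,C>0$ depend only on $\mathbb D$.

**Proposition 3.2.** *There is $m_0$, depending only on $\mathbb D$, such that for $m\ge m_0$ every admissible $w\neq v^\pm$ satisfies $\sum_t\overline D(w_t)<TD_m$.*

*Proof.* At $v_t^\pm$ we have $dD=\mp\varkappa\,d(\gamma-\beta)$, with $0<\varkappa\le C/m$. Let $E_j$ be the sum of $\overline D(w_t)-D_m$ over layer $j$. For either sign $\epsilon$, inequality (8) gives
$$E_j\le-\varkappa\bigl(\epsilon(\gamma^{(j)}-\beta^{(j)})-\pi\bigr)-c\sum_{t\in\text{layer }j}\psi(|w_t-v_t^\epsilon|).\tag{9}$$
Call a layer *good* if all its angles lie in $(0,2\pi/3)$, and *bad* otherwise. An edge meeting only good layers has angle sum $2\pi$.

Suppose that all layers are good. Then $b_j$ is a constant $b$ with $|b|\ge\pi$. Take $\epsilon=\operatorname{sign}b$ and sum (9) using (6). The terms $\alpha^{(j)}$ telescope, and $\sum_jE_j<0$ unless $w=v^\epsilon$.

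Otherwise, consider a maximal run of good layers. By (6), $b_j$ is constant on the run with its first and last layers removed. Take its sign as $\epsilon$, or either sign if no layer remains, and sum (9) over the run. After telescoping, the linear terms are at most $C\varkappa\sum|w_t-v_t^\epsilon|$, where $t$ ranges over at most four layers.

For large $m$ we have $C\varkappa y-c\psi(y)=O(\varkappa^2)$ from above, uniformly in $y\ge0$. So the whole run contributes at most $C/m$, whatever its length. A bad layer contributes at most $m(D_\infty-D_m)-c\le C/m-c$. There are no more runs than bad layers, so the total is negative for large $m$. □

# 4 Asymptotics of the invariants

From now on $q=e^{2\pi i/N}$ and $\hbar=2/N$. All limits are taken as $N\to\infty$, with $\varphi$ and $k\ge2$ fixed.

For $w\in\mathbb C^2$ put
$$(\tau_wh)(\zeta)=e^{2\pi iw_2(\zeta-w_1/2)/\hbar}\,h(\zeta-w_1),\qquad\text{so that}\qquad\tau_w\tau_{w'}=e^{2\pi i[w,w']/\hbar}\tau_{w'}\tau_w.$$
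We also write $h_\hbar(\zeta)=h(\zeta/\sqrt\hbar)$, and we use both notations in several variables. To $v\in\mathbb D$ with shape $z$ we associate the decaying Gaussian $g_v(\zeta)=\exp\bigl(\pi i\frac z{1-z}\zeta^2\bigr)$.

## 4.1 One diagonal exchange

Fix $x_e\ne0,-1$ and $\nu$ as in Subsection 1.1. Let $\Sigma=\{\zeta:e^{2\pi iN\zeta}=x_e\}$, which is a coset of $\frac\hbar2\mathbb Z$. The following Lemma is proved in Appendix A.

**Lemma 4.1.** *There is a disc $\mathbb D$, independent of $x_e$, with the following property. The function $\Psi$ can be normalized so that the geometric mean of $|\Psi|$ is $e^{o(N)}$ and*
$$\Psi(y)=\sum_{\zeta\in\Sigma,\ e^{2\pi i\zeta}=y}\vartheta(\zeta)\,e^{\nu\zeta}f(\zeta),$$
*where:*

1. *$\vartheta$ is $\hbar$-periodic on $\Sigma$, and its two values have product $1$ and lie in a finite set independent of $N$;*
2. *$w\mapsto\tau_wf$ is an entire map from $\mathbb C^2$ to the Schwartz space;*
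3. *for fixed $y\in\mathbb C^2$, uniformly in $v\in\mathbb D$, and with $s=s(v)$,*
$$\tau_{-is}\tau_{-v}\tau_{\hbar y}f=\omega\,e^{D(v)/2\pi\hbar}\bigl(e^{2\pi i[y,v+is]}g_v+o(1)\bigr)_\hbar.$$

*Here $o(1)$ refers to the Schwartz topology, and $\omega$ has modulus one and does not depend on $y$.*

We fix this disc and choose $g_0$ so that $2g_0-1\ge m_0$.

The Wigner function of $h$ is $\mathcal W_h(w)=\langle\Pi\tau_{-w}h,\tau_{-w}h\rangle$, where $w$ is real and $\Pi h(\zeta)=h(-\zeta)$.

**Corollary 4.2.** *For $h=\tau_{\hbar y}f$ and every $w\in\mathbb R^2$, we have $|\mathcal W_h(w)|\le Ce^{\overline D(w)/\pi\hbar}$.*

*Proof.* A shift of contour shows that $\langle\Pi h',h'\rangle$ does not change when $h'$ is replaced by $\tau_{-is}h'$ with $s$ real. For $v\in\mathbb D$ and $s=s(v)$ we get
$$|\mathcal W_h(w)|^{1/2}\le\|\tau_{-is}\tau_{-w}h\|=e^{2\pi[s,v-w]/\hbar}\,\|\tau_{-is}\tau_{-v}h\|.$$
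Now apply (7) and Lemma 4.1, and minimize over $v$. □

## 4.2 The trace as a distribution

Fix a sign $\epsilon$, and perform the construction of Subsection 2.3 for $\varphi$ with the coordinates $x^\epsilon$ or their conjugates. We repeat its data periodically, so that $L^k=L_1\cdots L_T$.

For the $t$-th exchange, let $P_t(y)$ be the spectral projections of $\rho_{t-1}(X_e)$. For a Schwartz function $h$ on $\mathbb R$, set
$$L_t[h]=\sum_{\zeta\in\Sigma_t}\vartheta_t(\zeta)\,e^{i\operatorname{Im}\nu_t\operatorname{Re}\zeta}\,h(\operatorname{Re}\zeta)\,P_t(e^{2\pi i\zeta})\,J_t.$$
The formula
$$\mathcal G(h_1\otimes\dots\otimes h_T)=\operatorname{Tr}\bigl(L_1[h_1]\cdots L_T[h_T]\bigr)$$
defines a tempered distribution on $\mathbb R^T$. It is a sum of point masses of size $O(Nd)$ on a coset of $(\frac1N\mathbb Z)^T$.

Let $U_i$ and $U'_i$ be the unitary parts of the generators before and after the exchange, and put $\mathsf Q=\tau_{(0,\hbar)}$, $\mathsf P=\tau_{(\hbar,0)}$. From (4) we obtain
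$$\begin{gathered}U_eL_t[h]=L_t[\mathsf Qh],\qquad L_t[h]U_e'=L_t[\mathsf Q^{-1}h],\\ U_iL_t[h]=\begin{cases}L_t[\mathsf P^{-a}h]\,U_i'&a\ge0,\\ q^*L_t[(\mathsf P\mathsf Q^{-1})^{-a}h]\,U'_i&a<0.\end{cases}\end{gathered}\tag{10}$$
Here and below, $q^*$ is a power of $q$ whose exponent depends only on the triangulations.

The operator $\tau_{\hbar b}$ has symbol $w\mapsto e^{2\pi i[b,w]}$. The symbols of $-\mathsf Q$, $\mathsf P^{-1}$ and $\mathsf P\mathsf Q^{-1}$ are therefore the exponentials of $i$ times the three angles of the tetrahedron.

We have $(\operatorname{Im}\zeta,\operatorname{Re}\nu_t)=(\hbar s^\epsilon_{t,1}/2,\ \pi s^\epsilon_{t,2})$ for $\zeta\in\Sigma_t$. With $F=f_1\otimes\dots\otimes f_T$, Lemma 4.1 gives the first of the formulas
$$\begin{aligned}\operatorname{Tr}L^k&=(1+o(1))\,\mathcal G(\tau_{-i\hbar s^\epsilon/2}F),\\ \operatorname{Tr}L'^k&=(1+o(1))\,\mathcal G(\tau_{\hbar(b_*-is^\epsilon/2)}F).\end{aligned}\tag{11}$$
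For the second, use (10) to move each generator occurring in the $W_t$ to the right, cyclically, until its edge is exchanged. This produces a fixed vector $b_*\in\mathbb Z^{2T}$. A shear-bend coordinate is minus the product of the later shapes at its edge, so
$$e^{2\pi i[b_*,v^\delta+is^\delta]}=u_\delta^k\ne1\qquad(\delta=\pm),\tag{12}$$
where $u_\delta$ is the number $u$ of Subsection 2.3 for $x^\delta$.

We need to know $\mathcal G$ on Gaussian wave packets. Put $g^\delta=\bigotimes_tg_{v_t^\delta}$. The following Proposition is proved in Appendix B.

**Proposition 4.3.** *For $h_t$ in a bounded subset of the Schwartz space, $\mathcal G(\tau_{v^\delta}\bigotimes_t(h_t)_\hbar)$ is bounded. Moreover, there are numbers $\mu_\delta(k)>0$, independent of $\epsilon$, and a finite set $\mathcal F$ of square matrices with determinant of modulus one, independent of $k$, with the following property. Every sequence of values of $N$ tending to infinity has a subsequence along which*
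$$\bigl|\mathcal G(\tau_{v^\delta}g^\delta_\hbar)\bigr|\longrightarrow\mu_\delta(k)\,\bigl|\operatorname{Tr}\mathsf A_{\epsilon\delta}^k\bigr|\qquad\text{for some }\mathsf A_{\epsilon\delta}\in\mathcal F.$$

## 4.3 The two leading terms

**Proposition 4.4.** *For fixed $y\in\mathbb C^{2T}$,*
$$e^{-TD_m/2\pi\hbar}\,\mathcal G(\tau_{\hbar y}F)=\sum_{\delta=\pm}\omega_\delta\,c_\delta\,e^{2\pi i[y,v^\delta+is^\delta]}\,\mathcal G(\tau_{v^\delta}g^\delta_\hbar)+o(1).$$
*The numbers $\omega_\delta$ have modulus one and do not depend on $y$. The numbers $c_\delta>0$ do not depend on $y$, $N$ or $\epsilon$.*

*Proof.* *Step 1: decomposition.* Follow an edge from its creation to its exchange by means of (10). This gives a relation $\mathcal G\circ\tau_{\hbar b}=q^*\mathcal G$, in which the symbol of $\tau_{\hbar b}$ is the exponential of $i$ times the angle sum of the edge. In the same way, the identity $U_1\cdots U_n=-q^*$ gives a relation $\mathcal G\circ\tau_{\hbar b}=-q^*\mathcal G$ with symbol $\exp(i\sum_i\theta_i)$.

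Omit one edge. Its equation is redundant, since the sum of all the edge angle sums is $2\pi T$. The remaining $T$ vectors $b$ form a basis of $\mathcal L$. So there is a real vector $w_*$, depending only on the triangulations, such that $\mathcal G'=\mathcal G\circ\tau_{\hbar w_*}$ satisfies these relations with every $q^*$ replaced by $1$.

Choose a metaplectic operator $\mathcal U$ that turns the $T$ operators $\tau_{\hbar b}$ into the multiplications by $e^{2\pi i\zeta_1},\dots,e^{2\pi i\zeta_T}$. In the new variables $\mathcal G'$ is a sum of point masses. That is,
$$\mathcal G'=\sum_{\mathcal P}a_{\mathcal P}\,G_{\mathcal P},\qquad G_{\mathcal P}(h)=(\mathcal Uh)(\zeta_{\mathcal P}),$$
where $\mathcal P$ runs over the components of the admissible set. Testing on $\tau_w\mathcal U^{-1}\chi_\hbar$, with $w\in\mathcal P$ and $\chi$ a fixed bump function, gives $|a_{\mathcal P}|\le N^C$ uniformly in $\mathcal P$. Finally,
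$$|G_{\mathcal P}(h)|^2=C\hbar^{-T}\int_{\mathcal P}\mathcal W_h,\qquad G_{\mathcal P}\circ\tau_b=e^{2\pi i[b,w]/\hbar}G_{\mathcal P}\quad(b\in\mathcal L,\ w\in\mathcal P).\tag{13}$$
The first formula is the marginal property of the Wigner function together with its metaplectic covariance.

*Step 2: the negligible components.* The function $\overline D$ decreases linearly at infinity. By Proposition 3.2, there is $c'>0$ such that
$$\sum_t\overline D(w_t)\le TD_m-c'(1+|w|)$$
on all the components that contain neither $v^+$ nor $v^-$. By (13) and Corollary 4.2, their total contribution is exponentially smaller than $e^{TD_m/2\pi\hbar}$.

*Step 3: the component $\mathcal P$ containing $v=v^\delta$.* The vector $s=s^\delta$ lies in $\mathcal L$. By analytic continuation of (13), $G_{\mathcal P}$ takes the same value on $h$ and on $\tau_v\tau_{-is}\tau_{-v}h$, for every complex translate $h$ of $F$. Lemma 4.1 then gives
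$$G_{\mathcal P}(\tau_{\hbar(y-w_*)}F)=\omega_\delta\,e^{TD_m/2\pi\hbar}\Bigl(e^{2\pi i[y-w_*,v+is]}\,G_{\mathcal P}(\tau_vg^\delta_\hbar)+o(1)\Bigr).$$
The modulus of $G_{\mathcal P}(\tau_vg^\delta_\hbar)$ is a nonzero constant, because $\mathcal U$ maps Gaussians to Gaussians. The other components contribute an exponentially small amount to $\mathcal G'(\tau_vg^\delta_\hbar)$. So, by the first part of Proposition 4.3,
$$a_{\mathcal P}\,G_{\mathcal P}(\tau_vg^\delta_\hbar)=e^{2\pi i[w_*,v]}\,\mathcal G(\tau_vg^\delta_\hbar)+o(1).$$
In particular $a_{\mathcal P}$ is bounded. The statement follows, with $c_\delta=e^{2\pi[w_*,s^\delta]}$. □

## 4.4 Proof of Theorem B

For each sign $\epsilon$ put
$$Z_\epsilon=e^{-TD_m/2\pi\hbar}\bigl(\operatorname{Tr}L^k-\operatorname{Tr}L'^k\bigr).$$
Let $r$ be a hyperbolic character of $\varphi^k$. Theorem A and the normalization in Lemma 4.1 give, for *both* signs,
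$$\bigl|\operatorname{Tr}\overline L{}^{\,q}_{\varphi^k,r}\bigr|=|Z_\epsilon|\exp\Bigl(\frac N{4\pi}\operatorname{vol}(M_{\varphi^k})+o(N)\Bigr).$$
By (11) and Propositions 4.3 and 4.4, $Z_+$ and $Z_-$ are bounded. It remains to choose $k$ so that they cannot tend to zero along a common subsequence.

Write $e^{\pi[s^\epsilon,v^\delta]}=\varrho_{\epsilon\delta}^k$, where $\varrho_{\epsilon\delta}>0$ does not depend on $k$. Note that $[s^\epsilon,s^\delta]=0$. After passing to a subsequence, (11) and (12) show that $Z_\epsilon$ is, up to $o(1)$, a sum of two terms whose moduli tend to
$$c_\delta\,|1-u_\delta^k|\,\mu_\delta(k)\cdot\varrho_{\epsilon\delta}^k\,\bigl|\operatorname{Tr}\mathsf A^k_{\epsilon\delta}\bigr|\qquad(\delta=\pm).$$
The first three factors are positive and do not depend on $\epsilon$. If $Z_+$ and $Z_-$ both tend to zero, then the two moduli agree for each $\epsilon$. Eliminating the common factors gives
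$$\varrho^{2k}\bigl|\operatorname{Tr}\mathsf A_{++}^k\operatorname{Tr}\mathsf A_{--}^k\bigr|^2=\bigl|\operatorname{Tr}\mathsf A_{+-}^k\operatorname{Tr}\mathsf A_{-+}^k\bigr|^2,\qquad\varrho=\frac{\varrho_{++}\varrho_{--}}{\varrho_{+-}\varrho_{-+}}.\tag{14}$$
By (7) and the strict concavity of $D$, we have $[s^+-s^-,v^+-v^-]>0$. Hence $\varrho>1$.

Taking tensor products, (14) reads $\operatorname{Tr}(\varrho^2\mathsf B)^k=\operatorname{Tr}\mathsf B'^k$, with $|\det\mathsf B|=|\det\mathsf B'|=1$. This cannot hold for all large multiples of an integer $k_1$. Indeed, $(\varrho^2\mathsf B)^{k_1}$ and $\mathsf B'^{k_1}$ would then have the same eigenvalues, and so the same determinant.

By the Skolem–Mahler–Lech theorem, the set of solutions $k$ of (14) is the union of a finite set and finitely many arithmetic progressions. It therefore misses all positive multiples of some integer. Since $\mathcal F$ is finite, a single integer $k_0\ge2$ works for every choice of the four matrices. This proves Theorem B. □

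# A Proof of Lemma 4.1

Let $\phi(\zeta)=\Phi_b(i\zeta/b)$, where $\Phi_b$ is Faddeev's quantum dilogarithm and $b^2=\hbar$. We use the following standard properties [AK14]. The function $\phi$ is meromorphic, and its zeros and poles lie at the points $\pm(\frac12+\frac\hbar2+j+j'\hbar)$ with integers $j,j'\ge0$. It satisfies
$$\phi(\zeta-\tfrac\hbar2)=(1+e^{2\pi i\zeta})\,\phi(\zeta+\tfrac\hbar2),\qquad\phi(\zeta-\tfrac12)=(1+e^{2\pi i\zeta/\hbar})\,\phi(\zeta+\tfrac12).$$
Near $\zeta_0=-\frac13$ we have, uniformly,
$$\phi(\zeta)=\exp\Bigl(\frac{\operatorname{Li}_2(-e^{2\pi i\zeta})}{2\pi i\hbar}\Bigr)(1+O(\hbar)).\tag{15}$$

*The function $\vartheta$.* The zeros and poles avoid $\Sigma$, because $x_e\ne-1$. By (2), the function
$$\vartheta(\zeta)=\Psi(e^{2\pi i\zeta})\,e^{-\nu\zeta}/\phi(\zeta)$$
is $\hbar$-periodic on $\Sigma$. Since $N$ is odd, its two values are $\vartheta(\zeta)$ and $\vartheta(\zeta+1)$. Their ratio is $e^{-\nu}(1\pm i\sqrt{x_e})$. Normalizing their product to be $1$ gives assertion 1.

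Start from two consecutive points of $\Sigma$ near $\zeta_0$ and iterate (2). The resulting Riemann sums converge uniformly, because $|1+qy|\ge c/N$ on the $N$-th roots of $x_e$. We obtain
$$2\pi\hbar\log|\Psi(e^{2\pi i\zeta})|=\operatorname{Im}\operatorname{Li}_2(-e^{2\pi i\operatorname{Re}\zeta})+o(1).\tag{16}$$
The right side has mean zero, which proves the claim about the geometric mean. It has a unique maximum $D_\infty$ in each period, at $\zeta_0$, and this maximum is nondegenerate.

*The function $f$.* We use Gaussian-weighted cardinal interpolation. Let $\Sigma_0$ consist of the $\zeta'\in\Sigma$ with $-\frac12\le\operatorname{Re}\zeta'-\zeta_0<\frac12$, and put
$$f(\zeta)=\sum_{\zeta'\in\Sigma_0}\phi(\zeta')\,\frac{\sin\pi N(\zeta-\zeta')}{\pi N(\zeta-\zeta')}\,e^{-(\zeta-\zeta')^2/\hbar}.$$
Then $f=\phi$ on $\Sigma_0$ and $f=0$ on $\Sigma\setminus\Sigma_0$. This gives the formula for $\Psi$, and assertion 2 is clear. By (16), there are absolute constants $c,C$ such that, for $|\operatorname{Im}\zeta|\le1$,
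$$2\pi\hbar\log|f(\zeta)|\le D_\infty-c\,(\operatorname{Re}\zeta-\zeta_0)^2+C|\operatorname{Im}\zeta|+o(1).\tag{17}$$

Fix $\zeta_*\in\Sigma$ and a small absolute constant $r_0$. Integrate
$$\frac{\phi(y)\,e^{-(\zeta-y)^2/\hbar}\,\sin\pi N(\zeta-\zeta_*)}{(y-\zeta)\,\sin\pi N(y-\zeta_*)}$$
in $y$ around a square centred at $\zeta_0$ of half-side $r_0$. We move the vertical sides by $O(\hbar)$ so that they pass midway between points of $\Sigma$. The residues are $\phi(\zeta)$ and the negatives of the terms of $f(\zeta)$ with $\zeta'$ inside the square.

On the contour, (15) gives $\hbar\log|\phi(y)|\le D_\infty/2\pi+2|\operatorname{Im}y|+o(1)$, and the sine in the denominator has modulus at least $ce^{2\pi|\operatorname{Im}y|/\hbar}$. For $|\zeta-\zeta_0|\le r_1$, the integral and the remaining terms of $f$ are therefore bounded by
$$\exp\bigl((D_\infty/2\pi-r_0^2+Cr_1+o(1))/\hbar\bigr).$$
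Choosing an absolute $r_1$ much smaller than $r_0^2$, we get $f=\phi\,(1+O(e^{-cN}))$ on the disc $|\zeta-\zeta_0|\le r_1$.

*Assertion 3.* Take the radius of $\mathbb D$ much smaller than $r_1^2$. By (15) and (7), the leading exponent of $\tau_{-is}\tau_{-v}\phi$ has a critical point at $0$. Its real part there is $D(v)/2\pi\hbar$, and its second derivative is $2\pi iz/\hbar(1-z)$. Its real part is uniformly strictly concave along the real interval $|\zeta|\le r_1/2$. Outside this interval, (17) bounds $|\tau_{-is}\tau_{-v}f|$ by $e^{D(v)/2\pi\hbar}e^{-c(1+\zeta^2)/\hbar}$.

After rescaling by $\sqrt\hbar$, we obtain convergence to $g_v$ with a uniform Gaussian bound, on every horizontal strip. The Cauchy estimates give convergence in the Schwartz space. Finally, moving $\tau_{\hbar y}$ to the left produces the factor $e^{2\pi i[y,v+is]}$, and after rescaling $\tau_{\hbar y}$ tends to the identity on such functions. □

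# B Proof of Proposition 4.3

Write $v=v^\delta$. Let $B$ be the product of the operators $L_t[\tau_{v_t}(g_{v_t})_\hbar]$ over the $2l$ layers of $\varphi$, so that $\mathcal G(\tau_vg^\delta_\hbar)=\operatorname{Tr}B^k$. We denote the Hilbert–Schmidt norm by $\|\cdot\|_2$. The Weyl monomials $U^b$, for $b$ in a set of representatives of $\mathbb Z^n/(N\mathbb Z^n+\mathbb Z\mathbf 1)$, form an orthogonal basis of $\operatorname{End}(V)$, with $\|U^b\|_2^2=N^{(n-1)/2}$.

*Step 1: bounds.* For $h$ in a bounded subset of the Schwartz space, $L_t[\tau_{v_t}h_\hbar]$ has bounded operator norm. It equals $\sum_jc_jU_e^jJ_t$, with $\sum|c_j|^2=O(N^{-1/2})$ by Parseval's identity.

The first three layers exchange each edge of $\lambda^{(0)}$ exactly once. After moving the $J_t$ to the right, the exponents of the corresponding $U_e$ form a unitriangular basis of $\mathbb Z^n$. The first $n-1$ of them thus form a basis of $\mathbb Z^n/\mathbb Z\mathbf 1$. Hence the product of the first $n-1$ factors has bounded Hilbert–Schmidt norm. Since $k\ge2$, the first assertion follows.

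In each triangulation put $\widehat U_i=e^{-i\theta_i}U_i$, where $\theta_i$ is the bending of $v$, and put
$$\Delta=N\sum_i(\widehat U_i-1)^*(\widehat U_i-1).$$
Note that $\widehat U^{\mathbf 1}=q$. By (10), multiplying $B$ on either side by $\widehat U_i$ changes each Gaussian profile by $O(N^{-1/2})$ in the Schwartz space. Therefore
$$\|B\|_2+\|\Delta^{1/2}B\|_2+\|B\Delta^{1/2}\|_2=O(1).\tag{18}$$

*Step 2: the limit space.* Fix a free ultrafilter on the given sequence. In the Hilbert ultraproduct of the spaces $V$, let $\mathcal K$ be the closure of the classes of bounded sequences $\psi$ with $\langle\Delta\psi,\psi\rangle$ bounded. There is one such space for each triangulation.

The space $\mathcal K$ is nonzero. Indeed, for a bump function $\chi$, the operator $E=\sum_{b\in\mathbb Z^{n-1}}\chi(b/\sqrt N)\widehat U^b$ satisfies $\|\Delta^{1/2}E\|_2\le C\|E\|_2$.

For $y\in\mathbb R^n$, the operators $\mathsf W(y)=\lim\widehat U^{\lfloor\sqrt Ny\rfloor}$ preserve $\mathcal K$. They form a strongly continuous Weyl system on the symplectic space $\mathbb R^n/\mathbb R\mathbf 1$. By the Stone–von Neumann theorem,
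$$\mathcal K=\mathsf E\otimes L^2(\mathbb R^{3g-2})$$
for a Hilbert space $\mathsf E$. Consider the finite group
$$\Xi=\{\xi\in\mathbb R^n:\ 2\sigma(\xi,\mathbb Z^n)\subset\mathbb Z\}\big/(\mathbb Z^n+\mathbb R\mathbf 1).$$
The operators $\mathsf S(\xi)=\lim\widehat U^{\lfloor N\xi\rfloor}$ preserve $\mathcal K$ and commute with the $\mathsf W(y)$. They define a projective representation of $\Xi$ on $\mathsf E$.

This representation is irreducible. To see this, let $E$ be the rank-one operator formed from two sequences as in the definition of $\mathcal K$. Then $\|[\widehat U_i,E]\|_2=O(N^{-1/2})$. Expand $E$ in the basis $\widehat U^b$. Up to an error $O(1/R)$ in norm, only the $b$ within $R\sqrt N$ of some $N\xi$ occur. There are $O(N^{(n-1)/2})$ of them, so by the Cauchy–Schwarz inequality their coefficients have bounded $\ell^1$ norm. Thus the limit of $E$ lies in the von Neumann algebra generated by the $\mathsf S(\xi)$ and $\mathsf W(y)$, which proves irreducibility. In particular $\mathsf E$ is finite-dimensional, and there are finitely many possibilities for it up to projective equivalence.

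*Step 3: the limit operators.* Up to a phase and an error $o(1)$ in norm, the $t$-th factor of $B$ is
$$\vartheta_t(\hat\zeta)\cdot g_{v_t}\Bigl(\frac{\hat\zeta-v_{t,1}}{\sqrt\hbar}\Bigr)\cdot U_e^{\lfloor v_{t,2}/\hbar\rfloor}J_t.$$
Here $\hat\zeta$ is the determination of $\frac1{2\pi i}\log U_e$ closest to $v_{t,1}$, and $\vartheta_t$ is seen as a function of $\operatorname{Re}\zeta$. We examine the three factors.

By (4) and the angle equations, the last factor conjugates $\widehat U'_i$ to $(1+O(1/N))\widehat U^{Me_i}$, for a fixed $M\in\mathrm{GL}_n(\mathbb Z)$. So it identifies the two spaces $\mathcal K$. It conjugates $\mathsf W(y)$ to $\mathsf W(My)$, and $\mathsf S(\xi)$ to a multiple of $\mathsf S(M\xi)$. It is therefore the tensor product of a unitary $\mathsf C_t$ with a metaplectic operator. By Schur's lemma, there are finitely many possibilities for $\mathsf C_t$ up to a phase.

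The middle factor becomes a Gaussian function of the generator of the Weyl system associated with $e$. It acts only on $L^2$.

The first factor is a function of $e^{\pi iN\hat\zeta}$, which acts on $\mathcal K$ as a multiple of $\mathsf S(e/2)$. So it acts only on $\mathsf E$, with the two values of $\vartheta_t$ as eigenvalues. Since $\ker\sigma=\mathbb R\mathbf 1$, there is $\xi\in\Xi$ with $\sigma(e,\xi)=\frac12$, and $\mathsf S(\xi)$ anticommutes with $\mathsf S(e/2)$. The two eigenspaces therefore have the same dimension, and this factor has determinant one.

We conclude that $B$ induces on $\mathcal K$ an operator $\mathsf A\otimes\mathcal M$. Here $|\det\mathsf A|=1$, and $\mathsf A$ lies in a fixed finite set up to conjugation and phase. Up to the same ambiguity, $\mathcal M$ depends only on $v$. It is a product of metaplectic operators and Gaussian multipliers, and it is Hilbert–Schmidt by (18). It thus belongs to the oscillator semigroup [How88]: its powers have nonzero decaying Gaussian kernels. Hence
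$$\mu_\delta(k):=|\operatorname{Tr}\mathcal M^k|>0.$$

*Step 4: convergence of traces.* Let $\Pi_R$ be the spectral projection of $\Delta$ on $[0,R]$. The unit vectors $\psi$ in the ultraproduct of the ranges of $\Pi_R$ satisfy $\|(\mathsf W(y)-1)\psi\|\le C_R|y|$ for small $y$. By the Riesz–Kolmogorov criterion they form a precompact subset of $\mathsf E\otimes L^2$. So the rank of $\Pi_R$ is bounded along the ultrafilter.

By (18) we have $\|B-\Pi_RB\Pi_R\|_2\le C/\sqrt R$. It follows that, for $k\ge2$,
$$\lim|\operatorname{Tr}B^k|=|\operatorname{Tr}(\mathsf A\otimes\mathcal M)^k|=\mu_\delta(k)\,|\operatorname{Tr}\mathsf A^k|.$$
A limit along an ultrafilter is a subsequential limit, so this concludes the proof. □
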